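\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exam}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The $1/3$-phenomenon for patterns and its rigidity]{The $1/3$-phenomenon for arbitrary patterns of lozenges and its rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
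Sch\"onfelder recently proved Krattenthaler's conjecture that a lozenge near the centre of a large, almost regular hexagon appears with probability $1/3$ plus a rational multiple of a fixed hypergeometric term. We extend this to every finite pattern of lozenges and to every size for which the pattern fits into the hexagon. We then show that, among all shapes of hexagons and all interior points, only the centre of the regular hexagon exhibits such a phenomenon. The proofs use no computer algebra.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
Lozenge tilings of a region in the triangular lattice are the same as dimer configurations on a piece of the honeycomb lattice. The classical region is the semiregular hexagon $H_{a,b,c}$ with side lengths $a,b,c,a,b,c$, whose tilings were counted by MacMahon~\cite{MacMahon}. A uniformly random tiling is described by its \textit{local statistics}, the probabilities of containing prescribed finite sets of lozenges. For a single lozenge one speaks of a \textit{placement probability}.

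Ciucu and Krattenthaler~\cite{CK} and Helfgott and Gessel~\cite{HG} showed that the central lozenge of $H_{2n-1,2n-1,2n}$ and of $H_{2n,2n,2n-1}$ has probability exactly $1/3$. Fulmek and Krattenthaler~\cite{FK} and Fischer~\cite{Fischer} found single sums for further lozenges at or next to the centre. For general positions there are the multiple sums and contour integrals of Fischer~\cite{Fischer}, Johansson~\cite{Johansson}, Gilmore~\cite{Gilmore} and Petrov~\cite{Petrov}. Krattenthaler~\cite{Kr} conjectured that these collapse to $1/3$ plus a single term near the centre of an almost regular hexagon. Sch\"onfelder~\cite{Sch} proved this by computer-assisted creative telescoping, after finding an analogue for the Aztec diamond~\cite{SchAztec}.

His theorem concerns one lozenge, holds beyond an unspecified threshold, and treats one point of one limiting shape. In this article we pass to all local statistics, give the full range of validity, and determine all shapes and interior points for which the phenomenon occurs.

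\subsection{Setup and main results}
We use the oblique coordinates of \cite{Fischer,Kr,Sch}, in which the $y$-axis is vertical and $H_{a,b,c}$ is given by
\[0\le x\le a+b,\qquad 0\le y\le a+c,\qquad -c\le x-y\le b.\]
The position of a horizontal lozenge is that of its lowest vertex.

\begin{nota}
We write $T_n=\binom{2n}{n}^3\big/\binom{6n}{3n}$. This differs from the term $\binom{2n}{n}^3\big/\binom{6n+2}{3n+1}$ of \cite{Sch} by the factor $2(6n+1)/(3n+1)$.
\end{nota}

The main theorem of \cite{Sch} is the case of one lozenge and sufficiently large $n$ in the following statement.

\begin{thm}[\textsc{The phenomenon for patterns}]\label{main}
Let $a,b,c\in\Z$, let $\mathcal P$ be a set of $l$ lozenges of arbitrary types, and let $\mathcal P_n$ be its translate by $(2n,2n)$. There are $f_0\in\Q$ and $f_1,\dots,f_l\in\Q(n)$ such that a random tiling of $H_{2n+a,2n+b,2n+c}$ contains $\mathcal P_n$ with probability
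\[f_0+f_1(n)\,T_n+\dots+f_l(n)\,T_n^{\,l}\]
for every $n\ge1$ for which the side lengths are positive and $\mathcal P_n$ lies inside the hexagon.

The constant $f_0$ is given by \eqref{f0}. It depends only on $\mathcal P$ up to translation and equals $1/3$ if $l=1$. Moreover, $f_j(n)=O(n^j)$, and the denominator of $f_j$ is a product of factors $6n+i$, $i\in\Z$, which do not vanish in the stated range.
\end{thm}

Since $nT_n\to\sqrt3/\pi$, this is an exact finite counterpart of Kenyon's result~\cite{Kenyon} that the local statistics of the infinite honeycomb are rational polynomials in $\sqrt3/\pi$. The range cannot be enlarged in general. For $(a,b,c)=(2,1,0)$ and the horizontal lozenge at $(3,-1)$, the formula listed in \cite{Sch} gives $1/2$ at $n=1$, when the lozenge is outside the hexagon.

\begin{exam}
The unit hexagon at the centre of $H_{2n,2n,2n}$ can be filled with three lozenges in two ways. For all $n\ge1$, each of them has probability
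\begin{equation}\label{flip}
\Big(\frac13+\frac{6n-1}{12}\,T_n\Big)^2\Big(\frac23-\frac{3n+1}{6}\,T_n\Big).
\end{equation}
For $n=1$ this accounts for $2$ of the $20$ tilings.
\end{exam}

Theorem~\ref{AllShapes} below extends the underlying formula to three independent side lengths, with $1/3$ replaced by the probability of a central lozenge. It is natural to ask whether other shapes or other points lead to a similar phenomenon, perhaps with another constant.

\begin{defin}[\cite{AB}]
A sequence has \textit{closed form} if, for large $n$, it is a finite linear combination of hypergeometric terms.
\end{defin}

\begin{thm}[\textsc{Rigidity}]\label{rigid}
Let $\alpha,\beta,\gamma$ be positive integers and let $(\xi,\eta)$ be an interior lattice point of $H_{\alpha,\beta,\gamma}$. For $a,b,c,x,y\in\Z$ consider, as a sequence in $n$, the probability of the horizontal lozenge at $(2\xi n+x,2\eta n+y)$ in $H_{2\alpha n+a,2\beta n+b,2\gamma n+c}$. The following are equivalent.
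\begin{itemize}
\item[(i)] The sequence has closed form for all $a,b,c,x,y$.
\item[(ii)] For some $a,b,c,x,y$ it has closed form and is not eventually constant.
\item[(iii)] $\alpha=\beta=\gamma=\xi=\eta$.
\end{itemize}
\end{thm}

The point may lie inside, on or outside the arctic ellipse. We do not decide whether an individual sequence can be eventually constant when (iii) fails.

The idea of changing one side at a time, which produces a product of two hypergeometric sums, is taken from \cite[Lem.~3.4]{Sch}, where it is deduced from Fischer's formula. We prove it directly for all entries of the inverse Kasteleyn matrix. The algebraic description of that matrix goes back to Kuperberg~\cite{Kuperberg}; see also Li and Zanello~\cite{LZ}. The proof of rigidity follows Birkhoff's idea~\cite{Birkhoff} of comparing the solutions of a difference equation at $-\infty$ and $+\infty$. Related questions on gamma product formulas were studied by Iwasaki~\cite{Iwasaki} for ${}_2F_1$ and by Ebisu and Iwasaki~\cite{EI} for ${}_3F_2(1)$.

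Section~\ref{tools} collects the tools. In Section~\ref{centre} we reduce all local statistics to the central lozenge and prove Theorem~\ref{main}. Section~\ref{symm} reduces Theorem~\ref{rigid} to certain symmetric directions, which are settled in Section~\ref{regular}.

\section{The Kasteleyn matrix, Regge's symbol and Dixon's identity}\label{tools}
For $v\in\Z^3$ we write $|v|=v_1+v_2+v_3$ and $v!=v_1!\,v_2!\,v_3!$. We put $\one=(1,1,1)$ and read inequalities between vectors componentwise.

We realise the triangular lattice in the plane $z_1+z_2+z_3=0$ and label each unit triangle by the integer part of its interior points. This gives \textit{white} triangles $w$ with $|w|=-1$ and \textit{black} triangles $u$ with $|u|=-2$. They form a lozenge of \textit{type} $i$ if $w-u=e_i$.

A \textit{magic square} is an integer $3\times3$ matrix $R$ whose row and column sums have a common value $S$. We denote its rows by $\ba,L,M$. If $\ba\ge\one$, then
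\[H(R)=\{z:-L\le z\le M\}\]
is a hexagon with sides $a_1,a_2,a_3$ and widths $D=L+M=S\one-\ba$. It contains the triangle $v$ if and only if $-L\le v\le M-\one$. Permuting the columns or exchanging the last two rows gives a congruent hexagon. If we take $(x,y)$ as the origin, then $H_{a,b,c}=H(R)$ with
\begin{equation}\label{dict}
R=\begin{pmatrix}a&b&c\\ b-x+y&a+c-y&x\\ c+x-y&y&a+b-x\end{pmatrix}.
\end{equation}
The horizontal lozenge at $(x,y)$ becomes $(u,w)=(-e_2-e_3,-e_2)$, and we denote its probability by $\PP(R)$. By the Birkhoff--K\H{o}nig theorem, every non-negative magic square is a sum of permutation matrices.

The \textit{Kasteleyn matrix} $K_R$ maps functions on the black triangles of $H(R)$ to functions on the white ones by $(K_R\phi)(w)=\sum_i\phi(w-e_i)$. It is invertible, and we write $G_R(u,w)$ for the entries of its inverse. By \cite{Kenyon}, distinct lozenges $(u_1,w_1),\dots,(u_l,w_l)$ all occur with probability
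\begin{equation}\label{det}
\det\big(G_R(u_r,w_s)\big)_{r,s=1}^l.
\end{equation}

For $s\ge0$ in $\Z^3$ and a $3\times3$ matrix $X$ of variables, put
\[\Delta_s=(x_2-x_3)^{s_1}(x_3-x_1)^{s_2}(x_1-x_2)^{s_3},\qquad \langle R\rangle=\frac1{S!}\,[X^R]\det(X)^S.\]
Up to normalisation, $\langle R\rangle$ is Regge's form of the $3j$-symbol~\cite{Regge}. It is invariant under transposition and is multiplied by $(-1)^S$ when two rows or two columns are exchanged. Expanding the determinant along its first row gives
\begin{equation}\label{regge}
[x^L]\Delta_\ba=\ba!\,\langle R\rangle.
\end{equation}
Let $P_1,P_2,P_3$ be the even and $P_1',P_2',P_3'$ the odd permutation matrices. For $\mu,\nu\in\Z^3$ the multinomial theorem gives
\begin{equation}\label{racah}
\Big\langle\sum_r(\mu_rP_r+\nu_rP_r')\Big\rangle=(-1)^{|\nu|}\sum_{k\in\Z}\frac{(-1)^k}{\prod_r(\mu_r+k)!\,(\nu_r-k)!}.
\end{equation}

For $A\in\Z^3$ let $N=N(A)=|A|\one-A$. Put $\sigma_i=2-x_j/x_k-x_k/x_j$, where $\{i,j,k\}=\{1,2,3\}$. Dixon's identity (see \cite{AB}) states that for $A\ge0$ the constant term of $\sigma_1^{A_1}\sigma_2^{A_2}\sigma_3^{A_3}$ is
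\[\cD(A)=\frac{(2A)!\,|A|!}{A!\,N!}.\]

\begin{lem}\label{dixon}
Fix $s^0,W^0\in\Z^3$ with $|s^0|=|W^0|$. There are finitely many $m\in\Z^3$ and $c_m\in\Q$ such that, whenever $2A+s^0\ge0$, all $A+m$ are non-negative and
\[[x^{N+W^0}]\Delta_{2A+s^0}=(-1)^{|A|}\sum_mc_m\cD(A+m).\]
\end{lem}

\begin{proof}
Write $2A+s^0=2B+\varepsilon$ with $B\ge0$ and $\varepsilon\in\{0,1\}^3$. We have $\Delta_{2B}=(-1)^{|B|}x^{N(B)}\sigma^B$. So the coefficient is $(-1)^{|B|}$ times the constant term of $g\,\sigma^B$, where $g=\Delta_\varepsilon\, x^{N(B-A)-W^0}$ is homogeneous of degree $0$ and independent of $A$. We may replace $g$ by its average under $x\mapsto x^{-1}$.

This average is a polynomial in $\sigma_1,\sigma_2,\sigma_3$. Indeed, put $z=x_1/x_2$ and $y=x_2/x_3$. As a module over $\Q[z+z^{-1},y+y^{-1}]$, the invariant Laurent polynomials are spanned by $1$ and
\[(z-z^{-1})(y-y^{-1})=2\big(zy+(zy)^{-1}\big)-(z+z^{-1})(y+y^{-1}).\]
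Now apply Dixon's identity to each monomial.
\end{proof}

Finally, closed forms make up a shift-invariant algebra over $\C(n)$. Hypergeometric terms with pairwise non-rational quotients are linearly independent over $\C(n)$; see \cite{AB}. Consequently, each term in a sum of such terms is a $\C(n)$-linear combination of shifts of that sum.

\section{Reduction to the central lozenge and proof of the phenomenon}\label{centre}
For $A\ge\one$ let $R(A)$ be the magic square with rows $2A,N,N$. Let $\pi_i(A)$ be the probability of the central lozenge, which has type $i$, in the hexagon with sides $2A-e_i$. Put
\[T(A)=\binom{2A_1}{A_1}\binom{2A_2}{A_2}\binom{2A_3}{A_3}\bigg/\binom{2|A|}{|A|}.\]
For $\delta\in\Z^3$ with $|\delta|=-1$ and $\{i,j,k\}=\{1,2,3\}$ we define
\[\omega_i(\delta)=(-1)^{\delta_j+\delta_k}\binom{\delta_j+\delta_k}{\delta_j}\quad\text{if }\delta_j,\delta_k\ge0,\]
and $\omega_i(\delta)=0$ otherwise. This section is devoted to the following theorem.

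\begin{thm}[\textsc{Reduction to the central lozenge}]\label{AllShapes}
Let $R^0$ be a magic square, $u$ a black and $w$ a white triangle. There is $f\in\Q(A_1,A_2,A_3)$ such that
\[G_{R(A)+R^0}(u,w)=\sum_{i=1}^3\omega_i(u-w)\,\pi_i(A)+f(A)\,T(A)\]
for all $A\ge\one$ for which $H(R(A)+R^0)$ has positive sides and contains $u$ and $w$. The denominator of $f$ is a product of factors $2A_i+j$, $N_i+j$ and $2|A|+j$, $j\in\Z$, which do not vanish for these $A$.
\end{thm}

Fix any set $\Omega$ of triples $A\ge\one$. Let $\cM$ be the space of functions $f(A)T(A)$ on $\Omega$, where $f$ has a denominator of the above kind without zeros on $\Omega$. It is a module over $\Q[A_1,A_2,A_3]$. We call $R^0$ \textit{admissible} for $(u,w)$ if $H(R(A)+R^0)$ has positive sides and contains $u,w$ for all $A\in\Omega$. Every $R^0$ with large entries is admissible.

\subsection{Reduction of the side lengths and of the position}
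Adding a permutation matrix to $R$ attaches two strips to the hexagon. We call this a \textit{growth step}.

\begin{prop}\label{step}
Let $R$ have rows $\ba\ge\one,L,M$, and let $R'$ have rows $\ba+e_k,L+e_i,M+e_j$, where $\{i,j,k\}=\{1,2,3\}$. For $u,w$ in $H(R)$ put $W=L+w$ and $V=M-\one-u$. Then
\begin{equation}\label{eqstep}
G_{R'}(u,w)-G_R(u,w)=(-1)^S\,\frac{W!\,V!\;[x^W]\Delta_{\ba-e_j}\;[x^V]\Delta_{\ba-e_i}}{(a_i-1)!\,(a_j-1)!\,a_k!\,S!}.
\end{equation}
\end{prop}

\begin{proof}
A permutation of the indices multiplies both coefficients by the same sign, so let $(i,j,k)=(1,2,3)$. For all triangles of the plane define
\[\psi(w)=W!\,[x^W]\Delta_{\ba-e_2},\qquad\phi(u)=V!\,[x^V]\Delta_{\ba-e_1},\]
with value $0$ if $W$, respectively $V$, has a negative entry. The degrees in the individual variables show that both functions are supported in $H(R')$. Since $\partial_1+\partial_2+\partial_3$ annihilates $\Delta_s$, we have
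\begin{equation}\label{null}
\sum_r\psi(u+e_r)=0\ \text{ if }u\ge-L,\qquad\sum_r\phi(w-e_r)=0\ \text{ if }w\le M-\one.
\end{equation}

The strip $\Sigma=H(R')\cap\{z_2\ge M_2\}$ is a path of triangles with white ends. Its white triangles $w^{(m)}$ are given by $L+w^{(m)}=(a_2-1-m,D_2,m)$ for $0\le m\le a_2$. Write $K'=K_{R'}$ and $\chi(h)=\sum_m(-1)^mh(w^{(m)})$. A function $h$ on these triangles is the image under $K'$ of a function supported in $\Sigma$ if and only if $\chi(h)=0$.

Fix $w$ in $H(R)$ and extend $g=G_R(\cdot,w)$ by zero. Outside $\Sigma$, the function $K'g$ is the indicator of $w$, and $K'\phi$ vanishes by \eqref{null}. If $c$ satisfies $\chi(K'g)+c\,\chi(K'\phi)=0$, we can therefore correct $g+c\phi$ on $\Sigma$ to obtain $G_{R'}(\cdot,w)$. The left-hand side of \eqref{eqstep} is then $c\,\phi(u)$.

It remains to find $c$. The coefficient of $x_2^{D_2}$ in $\Delta_{\ba-e_2}$ is $(-1)^{a_3}(x_3-x_1)^{a_2-1}$. Hence
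\[\psi(w^{(m)})=(-1)^mC\quad(m<a_2),\qquad C=(-1)^{a_2+a_3-1}D_2!\,(a_2-1)!.\]
Moreover, $K'g$ vanishes at $w^{(a_2)}$. By \eqref{null}, $\psi$ is orthogonal to $K'g$, and so $\psi(w)+C\chi(K'g)=0$. Next, $(K'\phi)(w^{(m)})=\phi(w^{(m)}-e_2)$ is read off from $\Delta_{\ba-e_1}$ at $x_2=0$. The Chu--Vandermonde sum gives
\begin{align*}
\chi(K'\phi)&=(-1)^{a_1-1}\sum_{m=0}^{a_2}\binom{a_2}{m}(a_3+m)!\,(a_1+a_2-1-m)!\\
&=(-1)^{a_1-1}\,\frac{a_3!\,(a_1-1)!\,S!}{D_2!}.
\end{align*}
Thus $c=\psi(w)/(C\chi(K'\phi))$, which is \eqref{eqstep}.
\end{proof}

By \eqref{regge}, the right-hand side of \eqref{eqstep} can also be written as
\begin{equation}\label{step2}
(-1)^S\,\frac{\ba!\,W!\,V!}{S!}\,\langle R_1\rangle\langle R_2\rangle,
\end{equation}
where the magic square $R_1$ begins with the rows $\ba-e_j,W$, and $R_2$ begins with the rows $\ba-e_i,V$.

\begin{cor}\label{class}
Let $R^0$ be admissible for $(u,w)$. The class of $G_{R(A)+R^0}(u,w)$ modulo $\cM$ depends only on $u-w$. On the diagonal $A=n\one$, any two of these functions with the same $u-w$ differ by $O(1/n)$.
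\end{cor}

\begin{proof}
Apply Lemma~\ref{dixon} to both coefficients in \eqref{eqstep}, with $R=R(A)+R^0$. We obtain a fixed linear combination of quotients of factorials $(Y+j)!$. Here $Y$ is one of $A_i,2A_i,N_i,|A|,2|A|$, and $Y+j\ge0$ on $\Omega$. So $(Y+j)!/Y!$ is a rational function without zeros or poles on $\Omega$. Replacing each $(Y+j)!$ by $Y!$ turns every term into
\[\frac{N!^2\,\cD(A)^2}{(2A)!\,(2|A|)!}=T(A).\]
Hence every growth step lies in $\cM$. In each term the arguments of the factorials in the numerator and in the denominator have the same sum. On the diagonal the term is therefore $O(T_n)=O(1/n)$.

Growth steps preserve admissibility. Any two magic squares have a common entrywise upper bound, which is reached from both by growth steps. So the class is independent of $R^0$. Finally, a translation of $(u,w)$ amounts to a change of $R^0$.
\end{proof}

We denote this class by $\overline G(u-w)$. By definition, $\overline G(-e_i)$ is the class of $\pi_i$.

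\subsection{Reduction of the displacement}
\begin{proof}[Proof of Theorem~\ref{AllShapes}]
Identify a triangle $v$ of $H(R)$ with the monomial $y^{L+v}$ in $\Q[y_1,y_2,y_3]/(y_1^{D_1},y_2^{D_2},y_3^{D_3})$. Then $K_R$ is multiplication by $y_1+y_2+y_3$ from degree $S-2$ to degree $S-1$.

Let $R^-$ have rows $\ba-e_3,L-e_1,M-e_2$. The derivation $\partial=\partial_1-\partial_2$ annihilates $y_1+y_2+y_3$ and maps the ideal of $R$ into that of $R^-$. Hence $\partial K_R^{-1}=K_{R^-}^{-1}\partial$. Applying this to $y^{L+w}$ and taking the coefficient of $y^{L-e_1+u}$, we find
\begin{multline}\label{inter}
(L_1+u_1)\,G_R(u,w)-(L_2+u_2+1)\,G_R(u-e_1+e_2,w)\\
=(L_1+w_1)\,G_{R^-}(u,w)-(L_2+w_2)\,G_{R^-}(u,w+e_1-e_2).
\end{multline}
Take $R=R(A)+R^0$ with large $R^0$ and reduce modulo $\cM$. The terms involving $L$ cancel. By symmetry in the indices we obtain
\begin{equation}\label{rec}
\delta_i\,\overline G(\delta)=(\delta_j+1)\,\overline G(\delta-e_i+e_j)\qquad(i\ne j).
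\end{equation}
Unless $\delta$ is one of $-e_1,-e_2,-e_3$, we can choose $\delta_i>0>\delta_j$, and then \eqref{rec} lowers $\sum_r|\delta_r|$. So a solution of \eqref{rec} is determined by its values at these three points.

Each $\omega_i$ is a solution, because it is the coefficient sequence of an expansion of $1/(y_1+y_2+y_3)$. Also, $\omega_i(-e_j)$ is $1$ for $i=j$ and $0$ otherwise. Thus $\overline G$ is the class of $\sum_i\omega_i\pi_i$. We conclude by taking for $\Omega$ the set of all $A$ in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Omega$ consist of the triples $n\one$ with $n$ in the stated range. On $\Omega$ we have $\pi_1=\pi_2=\pi_3$ by rotation. Every triangle is covered by exactly one lozenge, so $\sum_i\overline G(-e_i)$ is the class of $1$. Hence $\pi_i\equiv1/3$ modulo $\cM$. With $\omega=\omega_1+\omega_2+\omega_3$, every entry in \eqref{det} therefore has the form
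\[\tfrac13\,\omega(u-w)+f(n)\,T_n\]
throughout the range, with a denominator as claimed.

The coefficients in \eqref{inter} are $O(n)$. By the second part of Corollary~\ref{class}, the recurrence \eqref{rec} thus also holds modulo bounded sequences. Its initial values are probabilities. So all entries are bounded, and $f(n)=O(n)$. Expanding \eqref{det} proves the theorem, with
\begin{equation}\label{f0}
f_0=3^{-l}\det\big(\omega(u_r-w_s)\big)_{r,s=1}^l.\qedhere
\end{equation}
\end{proof}

\begin{rem}
To obtain \eqref{flip}, take $R=R(n\one)$, $u=(0,-1,-1)$ and $w=-e_1$. Put $r=G_R(u,w)$ and $r^-=G_{R^-}(u,w)$. The other two entries in \eqref{inter} are the known probabilities $p=\frac13-\frac1{12}T_n$ and $\frac13$ from \cite{FK,CK}. So $2n(r-p)=(2n-1)r^--2n/3$. Proposition~\ref{step} gives $r-r^-=nT_n/(6n-3)$, whence $r=-nT_n/2$. The determinant \eqref{det} is a circulant and equals $(p-r)^2(2p+r)$.
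\end{rem}

\section{Reduction to symmetric directions}\label{symm}
We turn to Theorem~\ref{rigid}. From now on $R$ is the magic square \eqref{dict} of $(\alpha,\beta,\gamma,\xi,\eta)$. Its entries are positive, and the sequences in question are $\PP(2nR+R^0)$ for arbitrary magic squares $R^0$. Condition (iii) says that all entries of $R$ are equal.

\begin{thm}[\textsc{Reduction to symmetric directions}]\label{twoequal}
If \textup{(i)} or \textup{(ii)} holds, then $R$ has two equal rows or two equal columns.
\end{thm}

Write $2R=\sum_r(\mu_rP_r+\nu_rP_r')$. The nine entries are the nine sums $\mu_r+\nu_s$. We may add a constant to all $\mu_r$ and subtract it from all $\nu_r$. After renumbering, we may therefore assume that these are integers with
\[0<m=\mu_1\le\mu_2\le\mu_3,\qquad m=\nu_1\le\nu_2\le\nu_3.\]
The number $J=|\mu|+|\nu|$ is even. Each of the six bijections between even and odd permutations is a left or right multiplication by a transposition. It therefore suffices to prove that $\mu=\nu$.

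\subsection{A first-order recurrence}
For positive integers $t$ put $\kappa=k/t$ and
\[F_t(k)=\prod_r\frac1{(\mu_rt+k)!\,(\nu_rt-k)!},\qquad v(t)=\sum_k(-1)^kF_t(k)\begin{pmatrix}1\\\kappa\end{pmatrix}.\]
For a polynomial $p$, a shift of $k$ shows that $\sum_k(-1)^kF_t(k)\nabla_tp(k)=0$, where
\[\nabla_tp(k)=p(k)\prod_r(\mu_rt+k)+p(k+1)\prod_r(\nu_rt-k).\]
The polynomial $\nabla_tk^j$ has the leading term $(Jt-j)k^{j+2}$, and $t^{-j-3}\nabla_tk^j=\kappa^jQ(\kappa)+O(1/t)$ with
\[Q(\kappa)=\prod_r(\mu_r+\kappa)+\prod_r(\nu_r-\kappa)=J\kappa^2+\cdots.\]
So every polynomial in $\kappa$ reduces to a linear one modulo the image of $\nabla_t$, and at $t=\infty$ this is reduction modulo $Q$. The factors $\mu_r+\kappa$ and $\nu_r-\kappa$ are invertible modulo $Q$. Applying the reduction to the polynomial $F_t/F_{t+1}$ of degree $J$, we obtain
\begin{equation}\label{system}
v(t)=t^J\,\mathsf B(t)\,v(t+1)
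\end{equation}
for large $t$, with a rational matrix $\mathsf B$ that is finite and invertible at $\infty$.

In the same way, \eqref{racah} shows that each $\langle2nR+R^0\rangle$ is, up to the sign $(-1)^{|\nu|n}$, a non-zero linear form in $v(n)$ over $\Q(n)$. Also $v(n)\ne0$. Otherwise the moments of $(-1)^kF_n(k)$ would vanish up to degree $Jn+1$, although its support has only $2mn+1$ points.

\begin{lem}\label{line}
Assume \textup{(i)} or \textup{(ii)}. After replacing $R$ by $2R$ if necessary, there are a non-zero linear form $\lambda_t$ over $\C(t)$ and a rational function $r(t)\sim\rho\,t^J$, $\rho\ne0$, such that
\[\lambda_t(v(t))=r(t)\,\lambda_{t+1}(v(t+1))\]
for every solution $v$ of \eqref{system}.
\end{lem}

\begin{proof}
By \eqref{step2}, each growth step is a fixed hypergeometric term times a non-zero quadratic form in $v(n)$. Under (i) we take one step. Under (ii) we take the difference of consecutive terms of the sequence, which is a sum of $J$ steps. In both cases we find a quadratic form $\Phi_t\ne0$ such that $\Phi_n(v(n))$ has closed form.

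Through \eqref{system}, the shift $t\mapsto t+1$ acts as an automorphism of the ring of forms over $\C(t)$. We claim that it fixes some form of degree $1$ or $2$ up to a factor. Let $\mathcal N$ be the shift-invariant space of quadratic forms which vanish at $v(n)$ for all large $n$. If $\mathcal N\ne0$, take the greatest common divisor of its elements, which is non-constant because $v(n)\ne0$. If $\mathcal N=0$, take a combination of shifts of $\Phi_t$ whose value at $v(n)$ is a single hypergeometric term.

If the form is quadratic, then its discriminant $\delta$ is zero or $\delta(t+1)/\delta(t)$ is a square. In the latter case the orders of $\delta$ at $t_0$ and $t_0+1$ always have the same parity, so $\delta$ is a square. Hence the form splits over $\C(t)$, and the shift by $2$ fixes its factors up to scalars. This gives $\lambda_t$. The behaviour of $r$ follows from the invertibility of $\mathsf B(\infty)$.
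\end{proof}

We scale $\lambda_t$ so that its limit at $\infty$ is finite and non-zero, and write $\lambda_\infty(\kappa)$ for the value of this limit at $(1,\kappa)$. Factor $r(t)=\rho\prod_i(\alpha_i-1-t)/\prod_i(\beta_i-1-t)$ and put
\[Z(t)=|\rho|^{-t}\,\frac{\prod_i\Gamma(\alpha_i-t)}{\prod_i\Gamma(\beta_i-t)}.\]
The numerator has $J$ more factors than the denominator.

\subsection{Barnes integrals in the left half-plane}
Now let $t$ be complex, and write $q=e^{2\pi it}$ and $q^{j/2}=e^{\pi ijt}$. For a polynomial $P(z)$ of degree at most $3$ we define
\[I[P]=\int\Gamma_t(k)\,e^{-3\pi ik}P(e^{2\pi ik})\begin{pmatrix}1\\\kappa\end{pmatrix}dk,\qquad\Gamma_t(k)=\prod_r\Gamma(-\mu_rt-k)\,\Gamma(k-\nu_rt).\]
The path runs from $-i\infty$ to $i\infty$. It keeps the poles of the $\Gamma(k-\nu_rt)$ on its left and the other poles on its right. At its ends, $|\Gamma_t(k)|$ has the order $|k|^{-J\re t-3}e^{-3\pi|k|}$. So $I[P]$ is meromorphic for $\re t>0$.

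The integrals $v^+=I[z^2]$ and $v^-=I[z]$ are meromorphic in the whole plane. They are holomorphic for $\re t<0$, where the path can be taken to be the imaginary axis. As $J$ is even, $\Gamma_t(k)$ has the same shift quotients in $k$ and $t$ as $F_t(k)$. Hence $v^\pm$ solve \eqref{system}.

Put $\ell^\pm=\lambda_t(v^\pm)$. By Lemma~\ref{line}, the functions $\ell^\pm/Z$ are multiplied by the same constant of modulus $1$ under $t\mapsto t+1$. They are holomorphic far to the left, and hence entire.

\begin{lem}\label{mono}
After interchanging $\mu$ and $\nu$ if necessary, we have $\ell^\pm=c_\pm q^{\pm\kappa_0/2}Z$. Here $(c_+,c_-)\ne(0,0)$ are constants, and $\kappa_0$ is a real number with $|\kappa_0|<m$ or $\kappa_0=m<\nu_2$.
\end{lem}

\begin{proof}
Let $t=-s$ with real $s\to\infty$. Stirling's formula gives $Z(-s)\sim Cs^{Js+\epsilon}e^{\delta s}$ with real $\delta$. Suppose that $\ell$ is one of $\ell^+$, $\ell^-$, $\ell^+-q^m\ell^-$, and that
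\begin{equation}\label{type}
\ell(-s)=(c+o(1))\,s^{Js+\epsilon'}e^{\delta's}\,q^{j/2}
\end{equation}
with $c\ne0$ and real $\delta',j$. The quasi-periodicity of $\ell/Z$ then forces $\epsilon'=\epsilon$ and $\delta'=\delta$, and $\ell$ is a constant multiple of $q^{j/2}Z$.

We obtain such formulas by the saddle point method. Apart from a constant and the factor $s^{Js-3}e^{-Js}$, the integrand of $\ell^+$ behaves like
\[\lambda_\infty(\kappa)\,e^{sf(\kappa)}\prod_r(\mu_r+\kappa)^{-1/2}(\nu_r-\kappa)^{-1/2},\]
where, with principal logarithms,
\[f(\kappa)=\sum_r\big((\mu_r+\kappa)\log(\mu_r+\kappa)+(\nu_r-\kappa)\log(\nu_r-\kappa)\big)-\pi i\kappa.\]
Near the real axis, $e^{s\re f}$ still gives an upper bound up to powers of $s$, provided that the path avoids the poles by $1/(2s)$. For real $t$, the vector $-v^-$ is the complex conjugate of $v^+$.

\emph{The saddle points.} In the upper half-plane we have $\im f'=\vartheta-\pi$, where
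\[\vartheta=\sum_r\big(\arg(\mu_r+\kappa)-\arg(\nu_r-\kappa)\big)\in(0,3\pi)\]
is a sum of six positive angles. So a root of $Q$ in this half-plane has $\vartheta=\pi$ and is a zero of $f'$. On the real line, $Q$ is positive outside $(\nu_1,\nu_2)$ and $(-\mu_2,-\mu_1)$, so real roots lie together in one of these intervals. On the upper edge of $(\nu_1,\nu_2)$, the derivative $f'$ is real and has the sign of $Q$.

Interchanging $\mu$ and $\nu$ amounts to $k\mapsto-k$. We may thus assume that the roots have non-negative real parts. Let $\kappa_+=x+iy_+$ be the root with $y_+>0$, or the larger root if both are real. Then $x<\nu_2$. In the non-real case this holds because otherwise two of the six angles would be at least $\pi/2$.

On the half-line $x+iy$, $y\ge0$, the function $\re f$ has its unique maximum at $y_+$. Indeed, its derivative in $y$ is $\pi-\vartheta$. If $x\le m$, then $\vartheta$ increases with $y$. If $x>m$, then
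\[\vartheta-\pi=\sum_{i=1}^5\arctan(b_iy)-\arctan(b_0y)\]
with positive $b_i$. By the addition formula, $y^{-1}\tan\sum_{i\ge1}\arctan(b_iy)$ increases strictly while the sum is below $\pi/2$. So $\vartheta-\pi$ changes sign at most once, from negative to positive. For real roots it is positive throughout, since $\sum_{i\ge1}b_i-b_0=f''(x)\ge0$. On the lower half of the line we have $\re f(x-iy)=\re f(x+iy)-2\pi y$.

We move the path to $\re\kappa=x$. This crosses the simple poles $\kappa=m+j/s<x$, $j\ge0$. At such a pole, the residue of $\Gamma_t(k)e^{\pm\pi ik}$ is $q^{\pm m/2}$ times a positive number, whose size is again governed by $e^{s\re f(\kappa)}$.

\emph{Case 1: the roots are not real.} If $x>m$, then $\re f$ increases on $[m,x]$. So the residues are negligible, and the simple saddle $\kappa_+$ dominates. We obtain \eqref{type} for $\ell^\pm$ with $j=\pm\kappa_0$, where $\kappa_0=-\im f(\kappa_+)/\pi$. The two constants are non-zero multiples of $\lambda_\infty(\kappa_+)$ and $\lambda_\infty(\overline{\kappa_+})$, so they do not both vanish. If one of them does, then the corresponding quotient $\ell^\pm/Z$ tends to $0$ and is identically zero.

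To bound $\kappa_0$, let $\mu_1$ decrease as a real variable. Since $f'(\kappa_+)=0$, we have $\partial\kappa_0/\partial\mu_1=-\arg(\mu_1+\kappa_+)/\pi<0$. The roots become real at the latest when $\mu_1=-\nu_1$. At that moment they lie in $[\nu_1,\nu_2]$ or $[-\mu_2,-\mu_1]$, where $-\im f/\pi$ equals $\nu_1$ or $-\mu_1\le\nu_1$. So originally $\kappa_0<m$, and symmetrically $\kappa_0>-m$.

\emph{Case 2: there are two real roots $\kappa_-<\kappa_+$, and $\lambda_\infty(\kappa_+)=0$.} Then $\lambda_\infty(\kappa_-)\ne0$. On $[m,x]$, the function $\re f$ has its unique maximum at $\kappa_-$. The sum of the residues dominates, and Laplace's method gives \eqref{type} for $\ell^\pm$ with $j=\pm m$.

\emph{Case 3: all other cases with real roots.} By the reflection formula, the integrand of $\ell^+-q^m\ell^-$ is
\[2\pi i\,q^{m/2}\,\frac{\Gamma_t(k)\,\lambda_t(1,\kappa)}{\Gamma(k-mt)\,\Gamma(1+mt-k)}.\]
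It has no poles for $-m<\re\kappa<\nu_2$, and on the line $\re\kappa=x$ the saddle $\kappa_+$ dominates. If the saddle is simple, then $\lambda_\infty(\kappa_+)\ne0$. If it is double, then the leading coefficient is a non-zero multiple of $\mathrm{Ai}(0)$ or of $\mathrm{Ai}'(0)$, according as $\lambda_\infty(\kappa_+)\ne0$ or $\lambda_\infty(\kappa_+)=0$. Thus \eqref{type} holds with $j=m$, and
\begin{equation}\label{minimal}
\ell^+-q^m\ell^-=c\,q^{m/2}Z,\qquad c\ne0.
\end{equation}

Now let $t$ run through a vertical strip far to the left, with $\tau=\im t$, and let $k=i\theta$. Up to polynomial factors, $|\Gamma_t(k)e^{\pm\pi ik}|$ is at most
\[\exp\Big(\pi|\theta|-\frac\pi2\sum_r\big(|\theta+\mu_r\tau|+|\theta-\nu_r\tau|\big)\Big).\]
The summand for $r=1$ is at least $2|\theta|$. The other two are at least $(\mu_r+\nu_r)|\tau|$ and give exponential decay for $|\theta|\gg|\tau|$. Since $|Z|$ has the order $e^{-\pi J|\tau|/2}$, we get $|\ell^\pm/Z|\le e^{\pi m|\tau|}$, again up to polynomial factors. Hence the Fourier series of $\ell^\pm/Z$ contain only terms $q^{j/2}$ with $|j|\le m$. Together with \eqref{minimal}, this forces $\ell^\pm=c_\pm q^{\pm m/2}Z$.
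\end{proof}

\subsection{Counting poles in the right half-plane}
Put
\begin{align*}
\mathcal A(z)&=\prod_r(z-q^{-\mu_r})=z^3-X_1z^2+X_2z-X_3,\\
\mathcal B(z)&=\prod_r(z-q^{\nu_r})=z^3-Y_1z^2+Y_2z-Y_3,
\end{align*}
and define
\[E=\mathcal A-\mathcal B=E_2z^2+E_1z+E_0,\qquad\tilde E=\frac{Y_3\mathcal A-X_3\mathcal B}{z}=E_0z^2+\tilde E_1z+\tilde E_2.\]

\begin{lem}\label{holo}
For $\re t>0$ we have $I[E]=I[z\tilde E]=0$, and $I[zE]$ and $I[\tilde E]$ are holomorphic.
\end{lem}

\begin{proof}
The integrand of $I[\mathcal A]$ is a constant multiple of
\[\prod_r\frac{\Gamma(k-\nu_rt)}{\Gamma(1+\mu_rt+k)}\begin{pmatrix}1\\\kappa\end{pmatrix}.\]
To the right of the path it is holomorphic and $O(|k|^{-J\re t-2})$. So $I[\mathcal A]=0$, and similarly $I[\mathcal B]=0$. This proves the first claim.

For the second, regard $\hat\mu_r=\mu_rt$ and $\hat\nu_s=\nu_st$ as six independent variables whose sum has positive real part. Singularities can arise only where poles pinch the path, that is, on the hyperplanes $\hat\mu_r+\hat\nu_s\in\Z_{\ge0}$. Near a generic point of such a hyperplane, move the path across the finitely many pinching poles of $\Gamma(-\hat\mu_r-k)$. Each residue has at most a simple pole along the hyperplane and contains the factor $P(e^{-2\pi i\hat\mu_r})$. For $P=zE$ and $P=\tilde E$ this factor vanishes on the hyperplane, since its argument is then a common root of $\mathcal A$ and $\mathcal B$. The remaining singularities have codimension at least $2$ and are removable.
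\end{proof}

\begin{proof}[Proof of Theorem~\ref{twoequal}]
Multiplying out, we find
\begin{equation}\label{conn}
\begin{aligned}
q^{2|\mu|}\big(E_0\,zE-E_2\,z\tilde E\big)&=d\,z-\Theta_{\mu,\nu}\,z^2,\\
q^{2|\mu|}\big(E_0\,\tilde E-\tilde E_2\,E\big)&=d\,z^2-\Theta_{\nu,\mu}\,z.
\end{aligned}
\end{equation}
Here
\[d=(q^J-1)^2-q^{2|\mu|}(Y_1-X_1)(X_2Y_3-X_3Y_2)\]
is a monic polynomial in $q$ of degree $2J$ with $d=1+O(q^{4m})$. Further,
\begin{gather*}
\Theta_{\mu,\nu}(q)=\theta_{\mu,\nu}(q)+q^{2J}\theta_{\nu,\mu}(1/q),\\
\theta_{\mu,\nu}(q)=\sum_rq^{\mu_r}-\sum_{r,s}q^{|\mu|-\mu_r+\nu_s}+\sum_{s\le s'}q^{|\mu|+\nu_s+\nu_{s'}}.
\end{gather*}
Apart from those in $\sum_rq^{\mu_r}$, all exponents in $\Theta_{\mu,\nu}$ are sums of at least three of the numbers $\mu_r,\nu_s$, repetitions allowed. If $m$ occurs $n_\mu$ times in $\mu$ and $n_\nu$ times in $\nu$, then the extreme terms of $\Theta_{\mu,\nu}$ are $n_\mu q^m$ and $n_\nu q^{2J-m}$.

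Apply $\lambda_t\circ I$ to \eqref{conn}. By Lemmas~\ref{mono} and~\ref{holo}, both
\[c_-d-c_+q^{\kappa_0}\Theta_{\mu,\nu}\qquad\text{and}\qquad c_+d-c_-q^{-\kappa_0}\Theta_{\nu,\mu}\]
are holomorphic far to the right after multiplication by $Z/E_0$. There, $E_0=q^{|\nu|}-q^{-|\mu|}$ has $J$ zeros per period, and $Z$ has $J$ more poles than zeros per period. So the divisors of both expressions dominate one and the same divisor of degree $2J$ in $q\in\C^*$.

The polynomials $\Theta_{\mu,\nu}$ and $\Theta_{\nu,\mu}$ have only $2J-2m$ zeros in $\C^*$, so neither $c_+$ nor $c_-$ vanishes. As $\ell^+/\ell^-$ is periodic, $\kappa_0$ is an integer. With $c=c_+/c_-$,
\[U_+=d-c\,q^{\kappa_0}\Theta_{\mu,\nu}\qquad\text{and}\qquad U_-=d-c^{-1}q^{-\kappa_0}\Theta_{\nu,\mu}\]
are polynomials of degree at most $2J$. Moreover, $U_+(0)=1$, and $U_-$ is monic of degree $2J$. They share $2J$ zeros, and so $U_-=U_-(0)\,U_+$.

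Suppose that $\kappa_0=m<\nu_2$. Then $n_\nu=1$ and $U_-(0)=1-1/c$. The leading coefficients give $(1-1/c)(1-c)=1$, and the identity becomes
\[d=q^{-m}\Theta_{\nu,\mu}+q^m\Theta_{\mu,\nu}.\]
The coefficient of $q^{2m}$ is $0$ on the left. On the right it is at least $n_\mu$, because the negative terms of $\Theta_{\nu,\mu}$ have exponents at least $\nu_1+\nu_2+\mu_1>3m$. This is a contradiction.

Therefore $|\kappa_0|<m$. Then $U_+=U_-$, that is, $c^2q^{2\kappa_0}\Theta_{\mu,\nu}=\Theta_{\nu,\mu}$. The extreme terms give $\kappa_0=0$, $c^2n_\mu=n_\nu$ and $c^2n_\nu=n_\mu$. Hence $\Theta_{\mu,\nu}=\Theta_{\nu,\mu}$.

Assume that $\mu\ne\nu$. Let $j$ be the first index at which they differ, say $\mu_j<\nu_j$. Terms whose exponents involve only indices below $j$ agree on both sides. All other terms have exponents above $\mu_j$, except for the terms $q^{\mu_r}$ of $\Theta_{\mu,\nu}$ with $\mu_r=\mu_j$ and $r\ge j$. So the coefficients of $q^{\mu_j}$ differ. This contradiction proves that $\mu=\nu$.
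\end{proof}

\section{Reduction to the regular hexagon and proof of rigidity}\label{regular}
It remains to treat the squares with two equal rows or columns. A symmetry of placement probabilities reduces these to the centres of hexagons, where we use an explicit series. The series is a variant of Fischer's single sum \cite[Thm.~1]{Fischer}.

\begin{lem}\label{series}
\begin{itemize}
\item[(a)] If $R$ is a magic square with positive entries and $R^\dagger$ is its reflection in the antidiagonal, then $\PP(R)=\PP(R^\dagger)$.
\item[(b)] For $A\ge\one$ we have $\pi_3(A)=\sum_{j\ge0}\tau(A+je_3)$, where
\[\tau(A)=\Big(\frac1{N_1}+\frac1{N_2}\Big)\frac{A_1A_2}{|A|}\,T(A).\]
\end{itemize}
\end{lem}

\begin{proof}
For fixed $a_1,a_2$, the probability of any horizontal lozenge is $O(1/a_3)$. Indeed, tilings correspond to $a_1\times a_2$ plane partitions with entries at most $a_3$, and there are at least $\binom{a_3+a_1a_2}{a_1a_2}$ of them. A given horizontal lozenge forces one of the entries to take a prescribed value, which leaves at most $a_1a_2(a_3+1)^{a_1a_2-1}$ possibilities. So a horizontal placement probability is minus the sum of its increments along any infinite sequence of growth steps with $k=3$.

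(a) The step $(i,j,k)=(2,1,3)$ adds the antidiagonal permutation matrix. By \eqref{step2}, it changes $\PP(R)$ by
\[-\frac{\prod_{r,s}R_{rs}!}{R_{22}R_{31}\,S!}\,\langle R-\mathrm{Id}\rangle\langle R-C\rangle,\]
where $C$ has ones at $(1,2),(2,3),(3,1)$ and zeros elsewhere. This expression is invariant under $\dagger$, and $\dagger$ commutes with the step.

(b) We have $\pi_3(A)=\PP(R)$ for the square with rows $2A-e_3,N-e_1,N-e_2$. The step $(1,2,3)$ leads to $R(A)$, and then the step $(2,1,3)$ leads to the square of $\pi_3(A+e_3)$. The proof of Lemma~\ref{dixon} gives
\begin{align*}
[x^{N-e_1-e_2}]\Delta_{2A-e_2-e_3}&=\tfrac{(-1)^{|A|}}2\big(\cD(A-e_2)+\cD(A-e_3)-\cD(A+e_1-e_2-e_3)\big)\\
&=(-1)^{|A|}\,\frac{N_1}{4|A|}\,\cD(A),\\
[x^{N-e_2}]\Delta_{2A-e_1}&=\tfrac{(-1)^{|A|}}2\,\cD(A).
\end{align*}
The two remaining coefficients follow by exchanging the indices $1$ and $2$, which changes the sign in the second formula only. By \eqref{eqstep}, the two increments are
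\[-\frac{A_1A_2A_3}{N_1N_2|A|}\,T(A)\qquad\text{and}\qquad-\frac{A_1A_2}{N_1N_2}\,T(A).\]
Their sum is $-\tau(A)$.
\end{proof}

\begin{prop}\label{central}
Let $\alpha_1,\alpha_2,\alpha_3$ be positive integers and write $\boldsymbol\alpha=(\alpha_1,\alpha_2,\alpha_3)$. If one of the sequences $\pi_j(n\boldsymbol\alpha)$ has closed form, then $\alpha_1=\alpha_2=\alpha_3$.
\end{prop}

\begin{proof}
By symmetry let $j=3$, and put $\sigma=|\boldsymbol\alpha|$. We extend $T$ to complex arguments by
\[T(A)=\frac{g(A_1)g(A_2)g(A_3)}{g(|A|)},\qquad g(z)=\frac{\Gamma(z+1/2)}{\sqrt\pi\,\Gamma(z+1)}.\]
The series $p(t)=\sum_{j\ge0}\tau(t\boldsymbol\alpha+je_3)$ has terms $O(j^{-2})$ and defines a meromorphic function on $\C$. For $\re t\ge1$ its terms are $O(|t|/(|t|+j)^2)$, so $p$ is bounded there.

By Corollary~\ref{class}, $p(n+1)-p(n)$ is a rational multiple of $T(n\boldsymbol\alpha)$. If $p(n)$ has closed form, the linear independence of hypergeometric terms therefore gives
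\begin{equation}\label{gosper}
p(t)=C+\varrho(t)\,T(t\boldsymbol\alpha)
\end{equation}
for large integers $t$, with a constant $C$ and a rational function $\varrho$. By Carlson's theorem, a polynomially bounded holomorphic function in a right half-plane which vanishes at all large integers is zero. So \eqref{gosper} holds for all $t$.

Let $t=-k+\varepsilon$ with a large integer $k$ and $\varepsilon\to0$, and put $A=t\boldsymbol\alpha$. Since $g$ has simple zeros at the negative integers, $T(A)\to0$. Hence $p(t)\to C$. On the other hand, the $j$th term of the series is
\[\Big(\frac1{N_1+j}+\frac1{N_2+j}\Big)\,\frac{A_1g(A_1)}{(|A|+j)\,g(|A|+j)}\,A_2\,g(A_2)\,g(A_3+j).\]
It is $O(\varepsilon)$ unless $N_1+j$ or $N_2+j$ tends to $0$. If $N_1+j=(\alpha_2+\alpha_3)\varepsilon$, then the middle fraction tends to $\alpha_1/\sigma$, and
\[A_2\,g(A_2)\,g(A_3+j)\sim A_2\,g(A_2)\,g(-A_2)=\frac{\tan\pi A_2}{\pi}\sim\alpha_2\varepsilon.\]
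Adding the symmetric contribution, we obtain
\begin{equation}\label{const}
C=\Big(1+\frac{\alpha_3}\sigma\Big)\sin^2\frac\theta2,\qquad\text{where}\quad\sin^2\frac\theta2=\frac{\alpha_1\alpha_2}{(\alpha_1+\alpha_3)(\alpha_2+\alpha_3)}
\end{equation}
and $0<\theta<\pi$. In particular $C$ is rational. So $\varrho$ takes rational values at large integers and has rational coefficients.

Now let $t=n\to\infty$. By \cite[Thm.~3]{Fischer}, $p(n)\to\theta/\pi$. Also $\pi n\,T(n\boldsymbol\alpha)\to\sqrt{\sigma/(\alpha_1\alpha_2\alpha_3)}$. Thus \eqref{gosper} shows that $\theta-\pi C$ is algebraic. So is $e^{i(\theta-\pi C)}$, and Lindemann's theorem gives $\theta=\pi C$. As $\cos\theta$ is rational, Niven's theorem~\cite{Niven} leaves only
\[\big(C,\ \sin^2\tfrac\theta2\big)\in\big\{(\tfrac13,\tfrac14),\ (\tfrac12,\tfrac12),\ (\tfrac23,\tfrac34)\big\}.\]
Only the first pair is compatible with \eqref{const}. It yields $\alpha_1+\alpha_2=2\alpha_3$ and $\alpha_1\alpha_2=\alpha_3^2$, whence $\alpha_1=\alpha_2=\alpha_3$.
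\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Condition (iii) implies (i) by Theorem~\ref{main}. It implies (ii) because for $a=b=c=x=y=0$ the sequence is $\frac13-\frac1{12}T_{\alpha n}$; see \cite{FK}.

Conversely, assume (i) or (ii). By Theorem~\ref{twoequal}, $R$ has two equal rows or columns. For any such square, Lemma~\ref{dixon} and the symmetries of Regge's symbol show that all $\langle2nR+R^0\rangle$ have closed form. By \eqref{step2}, so do all growth steps. As in Corollary~\ref{class}, the probability of a fixed lozenge of type $j$ in $H(2nR+R^0)$ therefore has a class modulo closed forms which depends only on $R$ and $j$. Let $p_{ij}(R)$ be this class after the $i$th row of $R$ has been moved to the top. Our assumption gives $p_{13}(R)=0$.

The array $(p_{ij})$ is permuted along with the rows and columns of $R$. Its row sums vanish, because the constant $1$ has closed form. Lemma~\ref{series}(a) gives $p_{13}(R)=p_{31}(R^{\mathsf T})$, and hence $p_{ij}(R)=p_{ji}(R^{\mathsf T})$ for all $i,j$. So the column sums vanish as well.

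After permuting and transposing, we may assume that the last two rows of $R$ are equal and that some $p_{ij}(R)$ vanishes. Then $p_{2j}=p_{3j}=-\frac12p_{1j}$, so $p_{1j}=0$. If $\boldsymbol\alpha$ is the first row, then $2nR=R(n\boldsymbol\alpha)$, and $p_{1j}$ is the class of $\pi_j(n\boldsymbol\alpha)$. By Proposition~\ref{central}, the entries of $\boldsymbol\alpha$ are equal. Thus all entries of $R$ are equal, which is (iii).
\end{proof}

\end{document}
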